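\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\W}{\mathrm{W}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ccs}{\C_{c,\sigma}^{\infty}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[The square root of the Stokes operator on Lipschitz domains]{On the square root of the Stokes operator on bounded Lipschitz domains: an elementary approach}
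\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a bounded Lipschitz domain $\Omega \subset \IR^d$ we give an elementary proof of Tolksdorf's theorem that the square root of the Stokes operator on $\L^p_{\sigma}(\Omega)$ has domain $\W^{1,p}_{0,\sigma}(\Omega)$ if $\lvert \frac1p - \frac12 \rvert < \frac{1}{2d} + \eps$. We compare the square root with $(-\Delta)^{1/2}$ on the whole space. By an orthogonality relation the difference is controlled by boundary layers, and hence by Hardy's inequality. The comparison requires one estimate for the Stokes system with a real parameter, which we derive from a Rellich identity and the vorticity equation. No $\L^p$-theory of the Stokes system is presupposed, and we use neither layer potentials, $\mathcal{R}$-boundedness, the $\H^{\infty}$-calculus, nor interpolation spaces.
\end{abstract}
\maketitle

\section{Introduction}

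\noindent The subject of this note is the Stokes system
\begin{align}
\label{Eq: System}
\left\{
\begin{aligned}
 \mu^2 u - \Delta u + \nabla \theta &= \mu f - \divergence(G) \quad &&\text{in } \Omega \\
 \divergence(u) &= 0 &&\text{in } \Omega \\
 u &= 0 &&\text{on } \partial \Omega
\end{aligned}
\right.
\end{align}
with velocity $u$, pressure $\theta$, and a real parameter $\mu \geq 0$, together with the associated Stokes operator $A_p$ on $\L^p_{\sigma}(\Omega)$. For smooth bounded $\Omega$, the domains of the fractional powers of $A_p$ were found by Giga~\cite{Giga}. For bounded Lipschitz domains, the domain of $A_p^{1/2}$ was found by Tolksdorf~\cite[Thm.~1.1]{Tolksdorf} if $d \geq 3$ and by Gabel and Tolksdorf~\cite{Gabel_Tolksdorf} if $d = 2$.

The deduction in~\cite{Tolksdorf} is short, but it rests on several deep theorems. One inclusion uses the bounded $\H^{\infty}$-calculus of Kunstmann and Weis~\cite{Kunstmann_Weis} and the interpolation theory of solenoidal spaces of Mitrea and Monniaux~\cite{Mitrea_Monniaux}. The $\H^{\infty}$-calculus in turn needs an $\mathcal{R}$-bounded version of Shen's resolvent estimate~\cite{Shen-Stokes}, which is proved by layer potentials. The other inclusion needs in addition the stationary $\W^{1,p}$-theory~\cite{Brown_Shen, Geng_Kilty, Mitrea_Wright}, and both use the Helmholtz decomposition of Fabes, Mendez, and Mitrea~\cite{Fabes_Mendez_Mitrea}. The later accounts~\cite{Gabel_Tolksdorf, Kunstmann_Tolksdorf} reach the $\H^{\infty}$-calculus in the same way, while the approach of Breit and Gaudin~\cite{Breit_Gaudin} imposes multiplier conditions on the boundary.

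We prove the theorem without any of these results. The notation is explained in Section~\ref{Sec: Notation}.

\begin{theorem}[Tolksdorf, Gabel \& Tolksdorf]
\label{Thm: Square root}
For every bounded Lipschitz domain $\Omega \subset \IR^d$, $d \geq 2$, there is a number $\eps > 0$, determined by $d$ and the Lipschitz character of $\Omega$, such that
\begin{align}
\label{Eq: Range}
 \Big\lvert \frac{1}{p} - \frac{1}{2} \Big\rvert < \frac{1}{2d} + \eps
\end{align}
implies $\dom(A_p^{1/2}) = \W^{1,p}_{0,\sigma}(\Omega)$ with equivalent norms.
\end{theorem}

The proof revolves around one estimate. We say that $(\W_p)$ holds if there is $C > 0$ such that for all $\mu \geq 0$ and all $f, G$ in $\L^2 \cap \L^p$ the weak solution of~\eqref{Eq: System} satisfies
\begin{align*}
 \mu \| u \|_{p} + \| \nabla u \|_{p} \leq C \big( \| f \|_{p} + \| G \|_{p} \big). \tag{$\W_p$}
\end{align*}
Theorem~\ref{Thm: Square root} is the conjunction of the next two theorems, whose proofs are independent of each other.

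\begin{theorem}
\label{Thm: Implication}
Let $\Omega \subset \IR^d$ be a bounded Lipschitz domain and $1 < p < \infty$. If $(\W_p)$ holds, then $\dom(A_p^{1/2}) = \W^{1,p}_{0,\sigma}(\Omega)$ with equivalent norms.
\end{theorem}

\begin{theorem}
\label{Thm: Wp}
Let $\Omega \subset \IR^d$ be a bounded Lipschitz domain. Then $(\W_p)$ holds in the range~\eqref{Eq: Range}, for some $\eps > 0$ determined by $d$ and the Lipschitz constant of $\Omega$.
\end{theorem}

For Theorem~\ref{Thm: Implication} we regard the Stokes resolvent as a Galerkin approximation of the resolvent of the Laplacian on $\IR^d$. We then borrow two devices from finite elements, C\'ea's lemma and the Aubin--Nitsche duality~\cite{Ciarlet}. The idea of controlling the difference between a Dirichlet operator and its whole-space counterpart by Schur's test and Hardy's inequality was used for the Laplacian, on the basis of heat kernel bounds, by Killip, Visan, and Zhang~\cite{Killip_Visan_Zhang}. The duality that yields the second inclusion is the one of~\cite{Shen-Riesz, Tolksdorf}.

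The statement of Theorem~\ref{Thm: Wp} is essentially known. For instance, Shen~\cite[Thm.~2.1]{Shen-3d} derives it on star-shaped model domains from~\cite{Shen-Stokes} and the stationary $\W^{1,p}$-theory. As in~\cite{Shen-Stokes}, we reduce it to a weak reverse H\"older inequality with exponent $2d/(d-1)$. Rellich identities have been basic for the Stokes system since Fabes, Kenig, and Verchota~\cite{Fabes_Kenig_Verchota}. Here we use one only to bound the boundary values of the vorticity. The components of the vorticity solve a scalar equation without pressure, to which the duality method of Ne\v{c}as~\cite[Ch.~5]{Necas} applies. This replaces the layer potentials. To the best of our knowledge, this argument and Theorem~\ref{Thm: Implication} are new.

Section~\ref{Sec: Notation} lists the general tools that we take for granted. Theorem~\ref{Thm: Implication} is proved in Section~\ref{Sec: Square root} and Theorem~\ref{Thm: Wp} in Section~\ref{Sec: Wp}.

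\section{Notation and preliminary results}
\label{Sec: Notation}

Throughout, $d \geq 2$ and $\Omega \subset \IR^d$ is a bounded open set which, near each boundary point and up to a rigid motion, is the region above the graph of an $M$-Lipschitz function. We assume that $\Omega$ is connected, since its finitely many components can be treated separately. All operators below commute with complex conjugation, so we work with real-valued functions. Functions on $\Omega$ are extended by zero, $\| \cdot \|_p$ is the norm of $\L^p(\IR^d)$, $\langle f , g \rangle := \int_{\IR^d} f \cdot g$, and $1/p + 1/p' = 1$. We put
\begin{align*}
 \delta(x) := \dist(x , \IR^d \setminus \Omega), \qquad \nabla_{\mu} u := (\mu u , \nabla u), \qquad \fa_{\mu}(u , v) := \langle \nabla_{\mu} u , \nabla_{\mu} v \rangle.
\end{align*}

Let $\Ccs(\Omega)$ be the space of divergence-free test fields, and let $\L^p_{\sigma}(\Omega)$ and $\W^{1,p}_{0,\sigma}(\Omega)$ be its closures in $\L^p$ and $\W^{1,p}$. With $F := (f , G)$, the weak solution of~\eqref{Eq: System} is the unique $u \in \W^{1,2}_{0,\sigma}(\Omega)$ such that
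\begin{align}
\label{Eq: Weak}
 \fa_{\mu}(u , \varphi) = \langle F , \nabla_{\mu} \varphi \rangle \qquad (\varphi \in \W^{1,2}_{0,\sigma}(\Omega)).
\end{align}
Thus $T_{\mu} : F \mapsto \nabla_{\mu} u$ is an orthogonal projection in $\L^2(\Omega ; \IR^{d + d^2})$, and $(\W_p)$ says that these projections are uniformly bounded in $\L^p$. In particular, $(\W_p)$ and $(\W_{p'})$ are equivalent.

We write $\IP$ for the orthogonal projection onto $\L^2_{\sigma}(\Omega)$ and $A_2$ for the self-adjoint operator on $\L^2_{\sigma}(\Omega)$ associated with the form $\fa_0$ on $\W^{1,2}_{0,\sigma}(\Omega)$. Hence $\dom(A_2^{1/2}) = \W^{1,2}_{0,\sigma}(\Omega)$ and $\langle A_2^{1/2} u , A_2^{1/2} v \rangle = \langle \nabla u , \nabla v \rangle$. As in~\cite{Tolksdorf}, $A_p$ is the part of $A_2$ in $\L^p_{\sigma}(\Omega)$ if $p > 2$ and the closure of $A_2$ in $\L^p_{\sigma}(\Omega)$ if $p < 2$.

Besides the inequalities of Poincar\'e, Sobolev, and Calder\'on--Zygmund, we use for $1 < p < \infty$ the classical estimates
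\begin{align}
 \| u / \delta \|_{\L^p(\Omega)} + \| (-\Delta)^{1/2} u \|_p &\leq C \| \nabla u \|_p \qquad (u \in \C_c^{\infty}(\Omega)), \label{Eq: Hardy} \\
 \| \nabla_{\mu} z \|_p &\leq C_{d,p} \sup \big\{ \fa_{\mu}(z , \varphi) : \varphi \in \C_c^{\infty}(\IR^d), \ \| \nabla_{\mu} \varphi \|_{p'} \leq 1 \big\}, \label{Eq: Whole space}
\end{align}
where $z \in \W^{1,p}(\IR^d)$ and $\mu > 0$. The first combines Hardy's inequality with the boundedness of the Riesz transforms on $\IR^d$. The second follows by scaling, because $1 - \Delta : \W^{1,p}(\IR^d) \to \W^{-1,p}(\IR^d)$ is an isomorphism. We also use the qualitative fact that on a smooth bounded domain, solutions of the Dirichlet problems for $\mu^2 - \Delta$ and for the Stokes system with smooth data are smooth up to the boundary, see~\cite[Sec.~IV.6]{Galdi}.

Two further tools are needed. For the first see~\cite[Thm.~2.5]{Geissert_Heck_Hieber} and~\cite[Sec.~3]{Costabel_McIntosh}. We call a domain $D$ \emph{$L$-star-shaped} if $B(0,1) \subset D \subset B(0,L)$ and $D$ is star-shaped with respect to each point of $B(0,1)$.

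\begin{theorem}[Bogovski\u{\i}; Geissert, Heck \& Hieber]
\label{Thm: Bogovskii}
On a bounded Lipschitz domain $D$ there is a linear map $\cB : \C_c^{\infty}(D) \to \C_c^{\infty}(D ; \IR^d)$ such that $\divergence(\cB h) = h$ whenever $\int h = 0$, and such that for all $h$ and $1 < p < \infty$
\begin{align*}
 \| \cB h \|_p \leq C \| h \|_{\W^{1,p'}(D)^*}, \qquad \| \cB h \|_{\W^{1,p}} \leq C \| h \|_p, \qquad \| \cB h \|_{\W^{2,p}} \leq C \| h \|_{\W^{1,p}}.
\end{align*}
If $D$ is $L$-star-shaped, then $C$ depends only on $d$, $p$, and $L$.
\end{theorem}

The last assertion holds because one integral operator serves $B(0,L)$ and all $L$-star-shaped domains at once. If $u \in \W^{1,p}_0(\Omega ; \IR^d)$ is divergence-free and test fields $u_k$ converge to $u$ in $\W^{1,p}$, then so do the fields $u_k - \cB \divergence(u_k) \in \Ccs(\Omega)$. Since $\W^{1,p}_0$ is the kernel of the trace, it follows that
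\begin{align}
\label{Eq: Intersection}
 \W^{1,2}_{0,\sigma}(\Omega) \cap \W^{1,p}(\Omega ; \IR^d) \subset \W^{1,p}_{0,\sigma}(\Omega).
\end{align}
The second tool is a real-variable statement that involves no differential equation.

\begin{theorem}[Gehring, Shen]
\label{Thm: Extrapolation}
Let $q > 2$, $\alpha \geq 2$, and $C_0 , r_0 > 0$. Let $T$ be a linear contraction on $\L^2(\Omega ; \IR^m)$ such that
\begin{align}
\label{Eq: Reverse Holder}
 \bigg( \fint_{B(x_0 , r)} \lvert T F \rvert^q \bigg)^{1/q} \leq C_0 \bigg( \fint_{B(x_0 , \alpha r)} \lvert T F \rvert^2 \bigg)^{1/2}
\end{align}
whenever $x_0 \in \IR^d$, $0 < r < r_0$, and $F = 0$ on $B(x_0 , \alpha r)$. Then there is $q_1 > q$, depending only on $d$, $q$, $\alpha$, and $C_0$, such that $T$ is bounded on $\L^p$ for $2 \leq p < q_1$. The bound depends only on $p$, $q$, $m$, $\alpha$, $C_0$, $r_0$, and $\Omega$.
\end{theorem}

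Indeed, on any ball on which $F$ vanishes, Gehring's lemma~\cite[Thm.~6.38]{Giaquinta_Martinazzi} raises the exponent $q$ in~\eqref{Eq: Reverse Holder} to such a $q_1$. The improved inequality gives boundedness for $2 < p < q_1$ by~\cite[Thm.~3.3]{Shen-Riesz}, see also~\cite[Lem.~6.3]{Shen-Stokes}.

Since we do not quote~\cite{Shen-Stokes} for the sectoriality of $A_p$, we check that $(\W_p)$ gives a meaning to $A_p^{1/2}$. Put $R_{\mu} := (\mu^2 + A_2)^{-1} \IP$.

\begin{lemma}
\label{Lem: Operator}
Assume $(\W_p)$. Then every $f \in \L^{\min\{2,p\}}_{\sigma}(\Omega)$ satisfies
\begin{align}
\label{Eq: Norming}
 \| f \|_p \leq C \sup \big\{ \langle f , g \rangle : g \in \Ccs(\Omega), \ \| g \|_{p'} \leq 1 \big\}.
\end{align}
Moreover, $A_p$ is invertible and sectorial of some angle less than $\pi$, its domain contains $\Ccs(\Omega)$, and $A_p^{\pm 1/2} = A_2^{\pm 1/2}$ on $\Ccs(\Omega)$.
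\end{lemma}

\begin{proof}
Let $h$ be a vector field in $\L^2 \cap \L^p$. We may write $h = \mu (h / \mu)$ if $\mu > 0$. Integrating in $x_1$, we may also write $h = - \divergence(G)$ with $\| G \|_{\L^p(\Omega)} \leq C \| h \|_p$. So $(\W_p)$ and~\eqref{Eq: Intersection} give $R_{\mu} h \in \W^{1,p}_{0,\sigma}(\Omega)$ and
\begin{align}
\label{Eq: Resolvent}
 (1 + \mu^2) \| R_{\mu} h \|_p \leq C \| h \|_p \qquad (\mu \geq 0).
\end{align}
As $\mu \to \infty$, $\mu^2 R_{\mu} h$ tends to $\IP h$ in $\L^2$, hence weakly in $\L^p$. Thus $\IP h \in \L^p_{\sigma}(\Omega)$ and $\| \IP h \|_p \leq C \| h \|_p$ (compare~\cite[App.~B]{Shen-3d}), and the same holds for $p'$. If $h$ is a test field, then $\IP h$ is therefore a limit in $\L^{\max\{2,p'\}}$ of fields in $\Ccs(\Omega)$. As $\langle f , h \rangle = \langle f , \IP h \rangle$, this proves~\eqref{Eq: Norming}.

If $p < 2$, then $A_2$ is closable in $\L^p_{\sigma}(\Omega)$ by~\eqref{Eq: Norming} and the identity $\langle A_2 u , g \rangle = - \langle u , \Delta g \rangle$ for $g \in \Ccs(\Omega)$. By~\eqref{Eq: Resolvent} and the definition of $A_p$, the restriction ($p \geq 2$) or continuous extension ($p < 2$) of $R_{\mu}$ to $\L^p_{\sigma}(\Omega)$ is the inverse of $\mu^2 + A_p$. Hence $A_p$ is invertible and sectorial, and $A_p^{1/2}$ is the inverse of $A_p^{-1/2} = \frac{2}{\pi} \int_0^{\infty} R_{\mu} \, \d \mu$, see~\cite[Ch.~3]{Haase}. This operator agrees with $A_2^{-1/2}$ on $\L^2_{\sigma}(\Omega) \cap \L^p_{\sigma}(\Omega)$. Finally, for $g \in \Ccs(\Omega)$ the field $A_2 g = - \IP \Delta g$ lies in this intersection. So $g \in \dom(A_p)$ and $A_p^{1/2} g = A_p^{-1/2} A_p g = A_2^{1/2} g$.
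\end{proof}

\section{The square root of $A_p$ via comparison with the whole space}
\label{Sec: Square root}

For $\mu > 0$ let $S_{\mu} := (\mu^2 - \Delta)^{-1}$ on $\IR^d$, and define
\begin{align*}
 Q_{\mu} := S_{\mu} - R_{\mu}, \qquad E_{\mu} := \{ x \in \IR^d : \mu \delta(x) \leq 1 \}.
\end{align*}
The set $E_{\mu}$ consists of the complement of $\Omega$ and a boundary layer of width $1 / \mu$. If $g \in \Ccs(\Omega)$, then $S_{\mu} g$ is a divergence-free Schwartz function. For $\varphi \in \W^{1,2}_{0,\sigma}(\Omega)$ both $\fa_{\mu}(S_{\mu} g , \varphi)$ and $\fa_{\mu}(R_{\mu} g , \varphi)$ equal $\langle g , \varphi \rangle$, so that
\begin{align}
\label{Eq: Orthogonality}
 \fa_{\mu}(Q_{\mu} g , \varphi) = 0 \qquad (\varphi \in \W^{1,2}_{0,\sigma}(\Omega)).
\end{align}
This allows us to bound $Q_{\mu} g$ by the values of $S_{\mu} g$ on $E_{\mu}$ alone. In this section, constants depend on $\Omega$ and $p$.

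\begin{lemma}
\label{Lem: Cea}
Assume $(\W_p)$. Then
\begin{align*}
 \| \nabla_{\mu} Q_{\mu} g \|_p \leq C \| \nabla_{\mu} S_{\mu} g \|_{\L^p(E_{\mu})} \qquad (\mu > 0, \ g \in \Ccs(\Omega)).
\end{align*}
\end{lemma}

\begin{proof}
Put $v := S_{\mu} g$. Choose $\eta \in \C_c^{\infty}(\Omega)$ with $0 \leq \eta \leq 1$, $\eta = 1$ outside $E_{\mu}$, and $\lvert \nabla \eta \rvert \leq C \mu$. The function $h := \divergence(\eta v)$ has the two representations
\begin{align*}
 h = \nabla \eta \cdot v = - \divergence((1 - \eta) v) \quad \text{on } \IR^d.
\end{align*}
The first gives $\| h \|_p \leq C \mu \| v \|_{\L^p(E_{\mu})}$. The second, tested with Sobolev extensions of functions in $\W^{1,p'}(\Omega)$, gives $\| h \|_{\W^{1,p'}(\Omega)^*} \leq C \| v \|_{\L^p(E_{\mu})}$. Let $\varphi := \eta v - \cB h \in \Ccs(\Omega)$. Since $v - \varphi = (1 - \eta) v + \cB h$, Theorem~\ref{Thm: Bogovskii} yields
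\begin{align*}
 \| \nabla_{\mu} (v - \varphi) \|_p \leq C \| \nabla_{\mu} v \|_{\L^p(E_{\mu})}.
\end{align*}
By~\eqref{Eq: Orthogonality}, $R_{\mu} g - \varphi$ solves~\eqref{Eq: Weak} with $F = \nabla_{\mu}(v - \varphi)|_{\Omega}$. By $(\W_p)$ it obeys the same bound as $v - \varphi$, and so does the difference $Q_{\mu} g$ of these two fields.
\end{proof}

The second lemma concerns only the Laplacian on $\IR^d$.

\begin{lemma}
\label{Lem: Schur}
For $1 < p < \infty$, $j \in \{0 , 1\}$, and $g \in \C_c^{\infty}(\Omega ; \IR^d)$ we have
\begin{align*}
 \int_0^{\infty} \| \mu^{1 + j} \nabla_{\mu} S_{\mu} g \|_{\L^p(E_{\mu})}^p \, \frac{\d \mu}{\mu} \leq C \| g / \delta^j \|_{\L^p(\Omega)}^p.
\end{align*}
\end{lemma}

\begin{proof}
The kernel of $(1 - \Delta)^{-1}$ and its gradient are bounded by a multiple of $k(z) := \lvert z \rvert^{1 - d} \e^{- \lvert z \rvert / 2}$. Hence $\lvert \mu \nabla_{\mu} S_{\mu} g \rvert \leq C k_{\mu} * \lvert g \rvert$ with $k_{\mu} := \mu^d k(\mu \, \cdot)$. Next,
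\begin{align*}
 \int_{\Omega \cap B(x , r)} \delta^{-1/2} \leq C r^{d - 1/2} \qquad (x \in \IR^d, \ r > 0).
\end{align*}
This is trivial if $B(x , 2r)$ misses $\partial \Omega$. Otherwise it follows for small $r$ by vertical integration in a boundary chart, and then for large $r$ because $\delta^{-1/2} \in \L^1(\Omega)$. Summing over the annuli $2^{m - 1} \leq \mu \lvert x - y \rvert < 2^m$, we find
\begin{align*}
 k_{\mu} * \big( (\mu \delta)^{-1/2} \mathbf{1}_{\Omega} \big) \leq C \sum_{m \in \mathbb{Z}} 2^{m/2} \e^{- 2^{m - 2}} \leq C.
\end{align*}
With $b := j p + (p - 1) / 2 > 0$, H\"older's inequality therefore gives
\begin{align*}
 (\mu^j k_{\mu} * \lvert g \rvert)^p \leq C k_{\mu} * \big( \lvert g / \delta^j \rvert^p (\mu \delta)^b \big).
\end{align*}
If $y + z / \mu \in E_{\mu}$, then $\mu \delta(y) \leq 1 + \lvert z \rvert$. So by Fubini's theorem the integral in question is at most
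\begin{align*}
 C \int_{\Omega} \Big\lvert \frac{g(y)}{\delta(y)^j} \Big\rvert^p \int_{\IR^d} k(z) \int_0^{(1 + \lvert z \rvert) / \delta(y)} (\mu \delta(y))^b \, \frac{\d \mu}{\mu} \, \d z \, \d y.
\end{align*}
The innermost integral equals $(1 + \lvert z \rvert)^b / b$, which is integrable against $k$.
\end{proof}

\begin{proof}[\upshape \bfseries Proof of Theorem~\ref{Thm: Implication}]
Let $u , g \in \Ccs(\Omega)$. By the definition of $S_{\mu}$ and by~\eqref{Eq: Orthogonality},
\begin{align*}
 \langle Q_{\mu} u , g \rangle = \fa_{\mu}(Q_{\mu} u , S_{\mu} g) = \fa_{\mu}(Q_{\mu} u , Q_{\mu} g).
\end{align*}
We apply the formula $\sqrt{s} = \frac{2}{\pi} \int_0^{\infty} (1 - \mu^2 (\mu^2 + s)^{-1}) \, \d \mu$ to the self-adjoint operators $A_2$ and $- \Delta$ and subtract. This gives the key identity
\begin{align}
\label{Eq: Key}
 \langle A_2^{1/2} u , g \rangle = \langle (-\Delta)^{1/2} u , g \rangle + \frac{2}{\pi} \int_0^{\infty} \big\langle \mu^2 \nabla_{\mu} Q_{\mu} u , \mu \nabla_{\mu} Q_{\mu} g \big\rangle \, \frac{\d \mu}{\mu}.
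\end{align}
Use H\"older's inequality in $x$ and $\mu$. Then use Lemmas~\ref{Lem: Cea} and~\ref{Lem: Schur}, with exponent $p$ and $j = 1$ for $u$, and with exponent $p'$ and $j = 0$ for $g$. Together with~\eqref{Eq: Hardy} we obtain
\begin{align*}
 \lvert \langle A_2^{1/2} u , g \rangle \rvert \leq C \big( \| (-\Delta)^{1/2} u \|_p + \| u / \delta \|_{\L^p(\Omega)} \big) \| g \|_{p'} \leq C \| \nabla u \|_p \| g \|_{p'}.
\end{align*}
By Lemma~\ref{Lem: Operator} this means
\begin{align}
\label{Eq: Reverse Riesz}
 \| A_p^{1/2} u \|_p = \| A_2^{1/2} u \|_p \leq C \| \nabla u \|_p \qquad (u \in \Ccs(\Omega)).
\end{align}
As $A_p^{1/2}$ is closed, $\W^{1,p}_{0,\sigma}(\Omega)$ embeds continuously into $\dom(A_p^{1/2})$.

For the converse, let $f \in \Ccs(\Omega)$ and $G \in \C_c^{\infty}(\Omega ; \IR^{d \times d})$, and let $w$ solve~\eqref{Eq: Weak} with $\mu = 0$ and $F = (0 , G)$. By $(\W_{p'})$ and~\eqref{Eq: Intersection} we have $\| \nabla w \|_{p'} \leq C \| G \|_{p'}$ and $w \in \W^{1 , \max\{2,p'\}}_{0,\sigma}(\Omega)$. Estimate~\eqref{Eq: Reverse Riesz} also holds for $p'$ and extends to $w$ by density. Hence
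\begin{align*}
 \langle \nabla A_2^{-1/2} f , G \rangle = \langle \nabla A_2^{-1/2} f , \nabla w \rangle = \langle f , A_2^{1/2} w \rangle \leq C \| f \|_p \| G \|_{p'}.
\end{align*}
By Poincar\'e's inequality and~\eqref{Eq: Intersection}, $A_p^{-1/2} f = A_2^{-1/2} f$ lies in $\W^{1,p}_{0,\sigma}(\Omega)$ with norm at most $C \| f \|_p$. By density this persists for all $f \in \L^p_{\sigma}(\Omega)$, which is the opposite embedding.
\end{proof}

\section{The $\W^{1,p}$-estimate with a real parameter}
\label{Sec: Wp}

From now on $\mu > 0$ and
\begin{align*}
 q := \frac{2d}{d - 1}, \qquad q' = \frac{2d}{d + 1}.
\end{align*}
For this exponent Sobolev's inequality reads $\| \varphi \|_q \leq C \| \nabla \varphi \|_{q'}$. We first prove an $\L^q$-estimate on star-shaped domains for regular data, and then localize it.

\subsection{An estimate on star-shaped domains via the vorticity}

In this subsection, constants depend only on $d$ and $L$. Consider first a domain $D$, with outer unit normal $n$, such that
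\begin{align}
\label{Eq: Smooth}
 D \subset B(0 , L) \text{ is smooth} \quad \text{and} \quad x \cdot n \geq \tfrac12 \text{ on } \partial D.
\end{align}
Integrating $\divergence(x \varphi^2)$ over $D$ and using the inequalities of H\"older and Sobolev gives
\begin{align}
\label{Eq: Trace}
 \| \varphi \|_{\L^2(\partial D)} \leq C \| \nabla \varphi \|_{q'} \qquad (\varphi \in \C_c^{\infty}(\IR^d)).
\end{align}
If a scalar or vector-valued $z \in \C^{\infty}(\overline{D})$ vanishes on $\partial D$, then integration by parts yields the Rellich--Pohozaev identity
\begin{align*}
 \int_{\partial D} (x \cdot n) \lvert \nabla z \rvert^2 + \int_D \big( (d - 2) \lvert \nabla z \rvert^2 + d \mu^2 \lvert z \rvert^2 \big) = - 2 \int_D (\mu^2 z - \Delta z) \cdot (x \cdot \nabla) z.
\end{align*}
All terms on the left are nonnegative, so
\begin{align}
\label{Eq: Rellich}
 \| \nabla z \|_{\L^2(\partial D)}^2 \leq 4 \, \Big\lvert \int_D (\mu^2 z - \Delta z) \cdot (x \cdot \nabla) z \Big\rvert.
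\end{align}
Functions vanishing on $\partial D$ are again extended by zero, and boundary values are taken from inside $D$.

\begin{lemma}
\label{Lem: Scalar}
Assume~\eqref{Eq: Smooth}. Let $\phi , \psi \in \C^{\infty}(\overline{D})$, and let $z$ solve $\mu^2 z - \Delta z = \phi + \mu \psi$ in $D$ with $z = 0$ on $\partial D$. Then
\begin{align*}
 \| \nabla_{\mu} z \|_q + \| \partial_n z \|_{\L^2(\partial D)} \leq C \Phi, \quad \text{where} \quad \Phi := \| \phi \|_{\L^{q'}(D)} + \| \nabla \psi \|_{\L^{q'}(D)} + \| \psi \|_{\L^q(D)}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\beta := \| \partial_n z \|_{\L^2(\partial D)}$. For $\varphi \in \C_c^{\infty}(\IR^d)$, Green's formula, Sobolev's inequality, and~\eqref{Eq: Trace} give
\begin{align*}
 \fa_{\mu}(z , \varphi) = \int_D (\phi + \mu \psi) \varphi + \int_{\partial D} \varphi \, \partial_n z \leq C (\Phi + \beta) \| \nabla_{\mu} \varphi \|_{q'}.
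\end{align*}
Thus $\| \nabla_{\mu} z \|_q \leq C (\Phi + \beta)$ by~\eqref{Eq: Whole space}. On the other hand, by~\eqref{Eq: Rellich} and an integration by parts,
\begin{align*}
 \beta^2 \leq 4 \, \Big\lvert \int_D \big( \phi \, x \cdot \nabla z - \mu z \divergence(x \psi) \big) \Big\rvert \leq C \Phi \| \nabla_{\mu} z \|_q \leq C \Phi (\Phi + \beta).
\end{align*}
Hence $\beta \leq C \Phi$, and the lemma follows.
\end{proof}

\begin{proposition}
\label{Prop: Star}
Let $D$ be $L$-star-shaped, $f \in \L^2(D ; \IR^d)$, and $g \in \W^{1,2}(D ; \IR^d)$. If $v \in \W^{1,2}_{0,\sigma}(D)$ satisfies $\fa_{\mu}(v , \varphi) = \langle f + \mu g , \varphi \rangle$ for all $\varphi \in \Ccs(D)$, then
\begin{align*}
 \| \nabla_{\mu} v \|_q \leq C N, \quad \text{where} \quad N := \| f \|_{\L^2(D)} + \| g \|_{\W^{1,2}(D)}.
\end{align*}
\end{proposition}

\begin{proof}
We first prove the estimate for domains that satisfy~\eqref{Eq: Smooth} instead. By density we may take $f$ and $g$ smooth on $\overline{D}$. Then $\mu^2 v - \Delta v + \nabla \theta = h := f + \mu g$ with $v$ and $\theta$ smooth on $\overline{D}$. Testing with $v$ and using Poincar\'e's inequality gives $\| \nabla_{\mu} v \|_2 \leq C N$.

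The field $(x \cdot \nabla) v$ is divergence-free. On $\partial D$ we have $\partial_i v = n_i \partial_n v$, so its normal component is $(x \cdot n) \divergence(v) = 0$. It is therefore orthogonal to $\nabla \theta$, and the pressure drops out of~\eqref{Eq: Rellich}. Integrating by parts in the term with $g$ as in the previous proof, we get
\begin{align}
\label{Eq: Boundary}
 \| \nabla v \|_{\L^2(\partial D)}^2 \leq 4 \, \Big\lvert \int_D (f + \mu g) \cdot (x \cdot \nabla) v \Big\rvert \leq C N \| \nabla_{\mu} v \|_2 \leq C N^2.
\end{align}

The vorticity $\omega_{ij} := \partial_i v_j - \partial_j v_i$ solves $(\mu^2 - \Delta) \omega_{ij} = \partial_i h_j - \partial_j h_i$ in $D$. Let $\phi$, $\psi$, $z$, and $\Phi$ be as in Lemma~\ref{Lem: Scalar}. By Green's formula,
\begin{align*}
 \int_D \omega_{ij} (\phi + \mu \psi) = \int_D (\partial_i h_j - \partial_j h_i) z - \int_{\partial D} \omega_{ij} \, \partial_n z.
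\end{align*}
In the first integral on the right we move the derivatives from $f$ to $z$ and leave those on $g$. This bounds it by $C N \| \nabla_{\mu} z \|_2 \leq C N \| \nabla_{\mu} z \|_q$. So~\eqref{Eq: Boundary} and Lemma~\ref{Lem: Scalar} give
\begin{align}
\label{Eq: Vorticity}
 \Big\lvert \int_D \omega_{ij} (\phi + \mu \psi) \Big\rvert \leq C N \Phi.
\end{align}

Now let $\varphi \in \C_c^{\infty}(\IR^d ; \IR^d)$ and let $\zeta$ be its Newtonian potential, so that $- \Delta \zeta = \varphi$. Since $v$ has compact support in $\IR^d$ and is divergence-free,
\begin{align*}
 \fa_{\mu}(v , \varphi) = \int_D \nabla v \cdot \nabla (\varphi + \mu^2 \zeta) = \sum_{i , j} \int_D \omega_{ij} \, (\partial_i \varphi_j + \mu^2 \partial_i \zeta_j).
\end{align*}
Apply~\eqref{Eq: Vorticity} with $\phi = \partial_i \varphi_j$ and $\psi = \mu \partial_i \zeta_j$. The inequalities of Calder\'on--Zygmund and Hardy--Littlewood--Sobolev give $\Phi \leq C \| \nabla_{\mu} \varphi \|_{q'}$. Thus~\eqref{Eq: Whole space} yields $\| \nabla_{\mu} v \|_q \leq C N$.

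Finally, let $D$ be $L$-star-shaped. Then $D = \{ \rho < 1 \}$ with $\rho(x) := \inf \{ s > 0 : x \in s D \}$. The function $\rho$ is positively homogeneous, and it is $1$-Lipschitz because $s D + B(0 , t) \subset (s + t) D$. In particular $x \cdot \nabla \rho = \rho$ almost everywhere. Its mollification $\rho_k$ at scale $1 / k$ therefore satisfies
\begin{align*}
 \lvert \rho_k - \rho \rvert \leq 1 / k, \qquad \lvert \nabla \rho_k \rvert \leq 1, \qquad x \cdot \nabla \rho_k \geq \rho_k - 1 / k.
\end{align*}
For $k \geq 6$ the sets $D_k := \{ \rho_k < 1 - 2 / k \} \subset D$ are thus star-shaped about $0$ and satisfy~\eqref{Eq: Smooth}, and each compact subset of $D$ lies in $D_k$ for large $k$. Hence the $\fa_{\mu}$-orthogonal projections $v_k$ of $v$ onto $\W^{1,2}_{0,\sigma}(D_k)$ converge to $v$ in $\W^{1,2}$. They solve the same problem on $D_k$, so $\| \nabla_{\mu} v_k \|_q \leq C N$. Fatou's lemma completes the proof.
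\end{proof}

\subsection{Localization}

\begin{proof}[\upshape \bfseries Proof of Theorem~\ref{Thm: Wp}]
We verify~\eqref{Eq: Reverse Holder} for $T_{\mu}$, $\mu > 0$, with $\alpha := 9 M + 10$, with $r_0$ small compared to the size of the boundary charts, and with $C_0$ depending only on $d$ and $M$. Theorem~\ref{Thm: Extrapolation} then bounds $T_{\mu}$ on $\L^p$ for $2 \leq p < q_1$, uniformly in $\mu > 0$. The bound passes to $\mu = 0$ since $T_{\mu} F \to T_0 F$ in $\L^2$, and to $p'$ by duality. As $1/2 - 1/q = 1/(2d)$, this proves the theorem with $\eps := 1 / q - 1 / q_1$.

So let $u$ solve~\eqref{Eq: Weak} with $F = 0$ on $B(x_0 , \alpha r)$. A dilation, which replaces $\mu$ by $r \mu$ and preserves $M$, reduces matters to $r = 1$. We may assume that $B(x_0 , 1)$ meets $\Omega$, and we distinguish two cases.

If $B(x_0 , 2) \subset \Omega$, let $Z := B(x_0 , 2)$ and let $c$ be the mean of $u$ over $Z$.

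Otherwise $B(x_0 , 2)$ contains a boundary point. We take it as the origin of a chart in which $\Omega$ is given by $x_d > \gamma(x')$, and we let $Z := \{ \lvert x' \rvert < 4 , \ \lvert x_d \rvert < 9 M + 4 \}$ and $c := 0$. If $x \in \Omega \cap Z$ and $y$ lies in the unit ball about $(0 , 9 M + 1)$, then $y_d > 9 M \geq \gamma(x') + M \lvert y' - x' \rvert$. So the segment from $x$ to $y$ stays in $\Omega \cap Z$.

In both cases $Z \subset B(x_0 , \alpha)$, and $D := \Omega \cap Z$ is a translate of a $2 \alpha$-star-shaped domain. From here on, constants depend only on $d$ and $M$. Put $w := u - c$ and $U := \| \nabla_{\mu} u \|_{\L^2(D)}$. By Poincar\'e's inequality,
\begin{align*}
 \| w \|_{\W^{1,2}(D)} + \mu \| w \|_{\L^2(D)} + \mu \lvert c \rvert \leq C U.
\end{align*}
Moreover, $\fa_{\mu}(w , \varphi) = 0$ for $\varphi \in \Ccs(D)$, because $F = 0$ on $D$ and $\int \varphi = 0$.

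Fix $\eta \in \C_c^{\infty}(Z)$ with $\eta = 1$ on $B(x_0 , 1)$ and $\| \eta \|_{\C^2} \leq C$. With the operator $\cB$ of the domain $D$, define
\begin{align*}
 K \varphi := \cB(\nabla \eta \cdot \varphi), \qquad X \varphi := \eta \varphi - K \varphi.
\end{align*}
Then $X$ maps $\Ccs(\Omega)$, and in the first case also the constants, into $\Ccs(D)$. Approximating $u$ by fields in $\Ccs(\Omega)$ and using Theorem~\ref{Thm: Bogovskii}, we find $X w \in \W^{1,2}_{0,\sigma}(D)$, $K w \in \W^{2,2}_0(D ; \IR^d)$, and
\begin{align}
\label{Eq: Corrector}
 \| K w \|_{\W^{2,2}} + \mu \| K w \|_{\W^{1,2}} \leq C U.
\end{align}
By the same theorem, the functionals $h \mapsto \langle \nabla w , \nabla \cB h \rangle$ and $h \mapsto \langle \mu w , \cB h \rangle$ are bounded by $C U$ with respect to the norms of $\L^2(D)$ and $\W^{1,2}(D)^*$, respectively. So there are functions $\theta_0$ and $\theta_1$ with
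\begin{align*}
 \fa_{\mu}(w , \cB h) = \langle \theta_0 + \mu \theta_1 , h \rangle \quad (h \in \C_c^{\infty}(D)), \qquad \| \theta_0 \|_{\L^2(D)} + \| \theta_1 \|_{\W^{1,2}(D)} \leq C U.
\end{align*}
For $\varphi \in \Ccs(D)$ we subtract $\fa_{\mu}(w , X \varphi) = 0$ and obtain
\begin{align*}
 \fa_{\mu}(X w , \varphi) = \big[ \fa_{\mu}(\eta w , \varphi) - \fa_{\mu}(w , \eta \varphi) \big] - \fa_{\mu}(K w , \varphi) + \fa_{\mu}(w , K \varphi) = \langle f + \mu g , \varphi \rangle,
\end{align*}
where
\begin{align*}
 f := - 2 (\nabla \eta \cdot \nabla) w - w \Delta \eta + \Delta K w + \theta_0 \nabla \eta, \qquad g := - \mu K w + \theta_1 \nabla \eta.
\end{align*}
The bounds above show $\| f \|_{\L^2(D)} + \| g \|_{\W^{1,2}(D)} \leq C U$, so Proposition~\ref{Prop: Star} gives $\| \nabla_{\mu} X w \|_q \leq C U$. By~\eqref{Eq: Corrector} and Sobolev's inequality, also $\| \nabla_{\mu} K w \|_q \leq C U$. Since $u = X w + K w + c$ on $B(x_0 , 1)$, we conclude that $\| \nabla_{\mu} u \|_{\L^q(B(x_0 , 1))} \leq C U$. This is~\eqref{Eq: Reverse Holder}.
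\end{proof}

\begin{remark}
Only real parameters occur in~\eqref{Eq: Key}, and this is why the elementary inequality~\eqref{Eq: Rellich} suffices. We do not reprove the analyticity of the Stokes semigroup or the boundedness of the $\H^{\infty}$-calculus, as Theorem~\ref{Thm: Square root} needs neither. Combined with the analyticity from~\cite{Shen-Stokes}, Theorem~\ref{Thm: Square root} yields the gradient and $\L^p$-$\L^q$-estimates of the semigroup exactly as in~\cite[Sec.~3]{Tolksdorf}.
\end{remark}

\end{document}
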